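# Skyrmion topological charge with free boundaries in any dimension: an exact criterion for local boundary terms, with $N$-component spinor BECs as a case study

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Skyrmion number of a bounded region of a 2D spin texture is not an integer, but twice this number becomes one when a local, rotation-invariant boundary term is added. We determine exactly when a formula of this kind exists. Consider any dimension $d\ge2$, order-parameter manifold $M$ and compact symmetry group $G$. We prove that a bulk charge can be completed to an integer, for generic boundary data, by a $G$-invariant local boundary term if and only if its class lifts to the equivariant cohomology $H^d_G(M;\mathbb Z)$. In that case the charge can be chosen additive, Euclidean invariant and equal to a sum of indices of point cores. For an $N$-component condensate in 2D we give an explicit formula. It multiplies the bulk charge by $N$ and uses $N$ derivatives along the boundary, and neither number can be lowered. For 3D Skyrmions of a two-component condensate, no phase-invariant local formula exists at any order in derivatives.

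## I. Introduction

Skyrmions were introduced as a model of baryons [1] and are now studied in magnets [2], spinor Bose-Einstein condensates (BEC) [3] and many other ordered media. In each setting they are counted by integrating a topological density. For a unit vector field $\vec f$ on a planar region $A$, the count is

$$Q_0=\frac1{4\pi}\iint_A \vec f\cdot(\partial_x\vec f\times\partial_y\vec f)\,dx\,dy. \tag{1}$$

This is an integer for uniform or periodic boundary conditions, which a trapped cloud or a window cut from a larger texture need not satisfy. Sánchez-Reséndiz, Neri, González-Hernández and Romero-Rochín [4] showed that an integer $Q_S$ is nevertheless defined by

$$2\pi Q_S=\iint_A \vec f\cdot(\partial_x\vec f\times\partial_y\vec f)\,dx\,dy+\oint_{\partial A}\frac{\vec f\cdot(\dot{\vec f}\times\ddot{\vec f})}{|\dot{\vec f}|^2}\,dt+\sum_i\varepsilon_i. \tag{2}$$

Here dots are derivatives along the boundary, and $\varepsilon_i$ is the signed angle from the incoming to the outgoing vector $\dot{\vec f}$ at a corner. The correction in (2) is local, singles out no spin axis, and needs only the generic condition $\dot{\vec f}\neq0$.

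Later approaches do not keep all three properties. Wang et al. [5] treat targets of the same dimension as space and assign an integer to each component of the complement of the boundary image. These components depend nonlocally on the boundary data. Rybakov, Eriksson and Kiselev [6] obtain relative homotopy invariants by requiring the boundary spins to avoid chosen directions. Gauss-Bonnet formulas for maps with folds [7,8] keep locality and symmetry, but concern maps between surfaces.

The purpose of this article is to decide in general whether a formula like (2) exists. Let a compact Lie group $G$ act smoothly and effectively on a connected manifold $M$ of positive dimension. Let the topological density be a closed $G$-invariant $d$-form $\omega$ on $M$, with $d\ge2$. For a smooth texture $f:A\to M$ on a compact region $A\subset\mathbb R^d$, consider

$$Q[f]=\int_A f^*\omega+\int_{\partial A}B\,dS. \tag{3}$$

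The density $B$ is a smooth $G$-invariant function of the boundary point, of $f$, and of finitely many tangential and normal derivatives of $f$. It may be undefined on an invariant set of these data of codimension at least $d$, which we call the *wall*. Since $\partial A$ has dimension $d-1$, generic textures miss the wall. We call $B$ a *local completion* of $\omega$ if $Q[f]\in\mathbb Z$ for every texture that misses it. Section III gives the precise definition.

Write $H_G^*(M)=H^*(EG\times_GM)$ for equivariant cohomology. It maps to $H^*(M)$ by restriction to a fibre.

**Theorem.** *The following are equivalent.*

*(a) The class $[\omega]$ lies in the image of $H^d_G(M;\mathbb Z)\to H^d(M;\mathbb R)$.*

*(b) The form $\omega$ has a local completion on at least one region with smooth boundary.*

*(c) There is a single vector function $\vec b$ of $f$ and finitely many of its derivatives such that $B=\vec b\cdot\hat n$ is a local completion on every region. The resulting charge is invariant under $G$, translations and spatial rotations. It needs no corner terms and is additive over regions. For generic $f$ it is a sum of integer indices of finitely many point cores.*

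Take $\omega$ to be $m$ times the usual density of unit charge. The theorem gives the following complete answers, derived in the Appendix.

| $d$ | Order parameter $M$ | Symmetry $G$ | Allowed $m$ |
|---|---|---|---|
| 2 | $\mathbb{CP}^{N-1}$ ($N$ components) | $PU(N)$ | $N\mathbb Z$ |
| 2 | $p$-planes in $\mathbb C^N$ | $PU(N)$ | $\frac{N}{\gcd(p,N)}\mathbb Z$ |
| 2 | $\mathbb{CP}^{2F}$ (spin $F$) | $SO(3)$ | $\mathbb Z$ for integer $F$, otherwise $2\mathbb Z$ |
| even | $S^d$ | $SO(d+1)$ | $2\mathbb Z$ |
| odd | $S^d\subset\mathbb C^{(d+1)/2}$ | any rotation group containing the overall phase | only $0$ |
| any | $S^d$ | any rotation group fixing a point | $\mathbb Z$ |

Thus the factor 2 between (1) and (2) is forced by spin-rotation symmetry. Moreover, (2) has no counterpart for the baryon number with chiral symmetry, or for 3D Skyrmions of a two-component BEC.

Several ingredients are known. With real coefficients, (a) is the condition for gauging a Wess-Zumino term [9,10]. Henneaux and Wilch [11] related gauging to strict invariance of that term, locally in field space, when the term lives in even dimension ($d$ odd here). They noted that their argument fails for the other parity. Lemma 3 below is an instance of the exactness of the variational bicomplex [12,13], and we include a proof. Invariant sets of jets define equivariant classes in the theory of Thom polynomials of Kazarian and others [14]. Modelling a classifying space by the free part of a large representation is the device used by Totaro [15]. Our contribution is the equivalence above, with integer coefficients and no gauge fields, together with its sharp consequences.

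Section II treats the $N$-component BEC explicitly. Section III describes textures near a wall. Section IV, the central part, proves the theorem and the bound on the number of derivatives. Section V compares these charges with the index sum proposed in [4] and with the Euler-Poincaré characteristic. Section VI contains final remarks.

## II. $N$-component spinor BEC in a bounded region

A 2D condensate with $N\ge2$ components and nonvanishing total density defines a unit spinor $\psi\in\mathbb C^N$. Its texture is the ray $f=[\psi]\in\mathbb{CP}^{N-1}$. Every texture on a planar region arises in this way, since $H^2(A;\mathbb Z)=0$. Put

$$a=-i\psi^\dagger d\psi,\qquad \mathcal F=da,\qquad Q_0=\frac1{2\pi}\iint_A\mathcal F. \tag{4}$$

The form $a$ is proportional to the superfluid velocity.

Parametrize $\partial A$ by $t$, with $A$ on the left. Write $a=a_t\,dt$ there, and set $D=d/dt-ia_t$. As in the classical Plücker formulas [16], we use the Wronskian

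$$W=\det(\psi,\dot\psi,\dots,\psi^{(N-1)})=\det(\psi,D\psi,\dots,D^{N-1}\psi). \tag{5}$$

The two determinants agree by column operations. For the same reason, multiplying $\psi$ by a function $h$ multiplies $W$ by $h^N$. The equation $W=0$ is therefore one complex condition on the derivatives of $f$. Generically it holds nowhere on $\partial A$, and we assume this.

Differentiate (5) using $\frac{d}{dt}D^j\psi=D^{j+1}\psi+ia_tD^j\psi$. Determinants with a repeated column vanish, leaving

$$\frac{d\arg W}{dt}=Na_t+\kappa,\qquad \kappa=\operatorname{Im}\frac{\det(\psi,D\psi,\dots,D^{N-2}\psi,D^N\psi)}{\det(\psi,D\psi,\dots,D^{N-1}\psi)}. \tag{6}$$

The quantity $\kappa$ is unchanged by local phase changes of $\psi$ and by constant unitary transformations. The form $\kappa\,dt$ does not depend on the parametrization, since changing it multiplies $W$ by a positive function. Now define

$$2\pi Q_W=N\iint_A\mathcal F+\oint_{\partial A}\kappa\,dt+\sum_i\operatorname{Arg}\frac{W_i^+}{W_i^-}, \tag{7}$$

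where $W_i^-$ and $W_i^+$ are the incoming and outgoing values at a corner. By Stokes' theorem the first term is $N\oint a$. The right side is then the total change of $\arg W$, including its jumps, so $Q_W\in\mathbb Z$.

For $N=2$, take locally $\psi=(\cos\frac\theta2,\;e^{i\phi}\sin\frac\theta2)$. Then

$$a=\tfrac12(1-\cos\theta)\,d\phi,\qquad W=\tfrac12e^{i\phi}(\dot\theta+i\sin\theta\,\dot\phi). \tag{8}$$

Let $\alpha=\arg(\dot\theta+i\sin\theta\,\dot\phi)$, the angle from $\hat\theta$ to $\dot{\vec f}$. Equation (6) gives $\kappa=\dot\alpha+\cos\theta\,\dot\phi$, which is the boundary integrand of (2). Hence $Q_W=Q_S$ for $N=2$.

A variant has all the properties in (c). With $z=x+iy$, set $\widetilde W=\det(\psi,\partial_z\psi,\dots,\partial_z^{N-1}\psi)$. When $\widetilde W\neq0$ on $\partial A$, define

$$2\pi\widetilde Q=N\iint_A\mathcal F+\oint_{\partial A}\big(d\arg\widetilde W-Na\big). \tag{9}$$

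The one-form in parentheses is independent of the local phase of $\psi$. Unitary transformations and spatial rotations change $\widetilde W$ only by a constant phase. By Stokes' theorem, $\widetilde Q$ is the sum of the winding numbers of the zeros of $\widetilde W$ in $A$, when these are isolated. For $N=2$ this is the count of zeros of $\partial f$ used by Eells and Wood [17].

## III. Textures in the vicinity of a wall

We return to general $d$, $M$ and $G$. Fix a region $A$ with smooth boundary $S$, and put $n=d-1$.

Let $E$ be the manifold of $k$-jets (Taylor polynomials of order $k$) of curves in $M$. Restricting a texture to the normal lines of $S$ gives a map $u:S\to E$, which records $f$ and its first $k$ normal derivatives. Let $J=J^k(S,E)$ be the space of $k$-jets of such maps, and write $jf:S\to J$ for the jet of $u$. Any local boundary density of finite order is a function on part of some $J$.

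A *wall* is a closed $G$-invariant set $\Sigma$ with a closed subset $\Sigma'$ such that:

- $\Sigma\setminus\Sigma'$ is an embedded submanifold of codimension $d$, possibly empty;
- $\Sigma'$ is a countable union of submanifolds of codimension greater than $d$.

Invariant algebraic sets of codimension at least $d$ are walls. Examples for $d=2$ are $\{\dot{\vec f}=0\}$ and $\{W=0\}$.

Put $U=J\setminus\Sigma$, and call $f$ *admissible* if $jf(S)\subset U$. A *local completion* is a wall together with a smooth $G$-invariant function $B$ on $U$ such that (3) is an integer for all admissible $f$. Nothing is assumed about the growth of $B$ near $\Sigma$.

Every germ of a map $S\to E$ comes from a texture, and so does every small variation of $u$: use a polynomial in the normal distance and a cutoff. Thom's transversality theorem [18] therefore shows that admissible textures are dense. They also form an open set.

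We need to know that actual textures can cross every part of a wall. This requires proof, because the derivatives of a texture cannot be varied independently as functions on $S$.

**Lemma 1.** *Let $Z\subset J$ be a nonempty submanifold of codimension $q$. There are a texture $f$ and a point $x_0$ with $jf(x_0)\in Z$ at which the derivative of $jf$ normal to $Z$ has rank $\min(q,n)$.*

*Proof.* Work in charts, where $Z$ is the zero set of a submersion $h$ into $\mathbb R^q$. Let $P$ be the space of polynomial maps of degree at most $2k+1$. Let $P_x\subset P$ consist of those whose $k$-jet at $x$ vanishes. Jets at two distinct points can be prescribed independently in $P$, so

$$P_x+P_y=P\qquad(x\neq y). \tag{10}$$

The map $\Phi(p,x)=h(j^kp(x))$ is a submersion, so $\mathcal I=\Phi^{-1}(0)$ is a manifold. Let $\pi:\mathcal I\to P$ be the projection. At $(p,x)$ the image of $d\pi$ contains $P_x$, and its kernel is $\ker\partial_x\Phi$. Choose $(p,x_0)$ where $d\pi$ has maximal rank, so that the rank is constant nearby.

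If $\partial_x\Phi$ is injective there, its rank is $n$ and we are done. Otherwise the constant rank theorem gives a nearby point $(p,y)$, with $y\ne x_0$, where $d\pi$ has the same image. By (10), $d\pi$ is onto. This means $\operatorname{im}\partial_p\Phi\subset\operatorname{im}\partial_x\Phi$, so $\partial_x\Phi$ has rank $q$. ∎

For $q\le n$ this intersection is transverse and survives perturbation. An excluded set containing a submanifold of codimension below $d$ would thus exclude an open set of textures. The codimension in our definition is exactly what genericity requires.

A path of textures $f_\tau$, $0\le\tau\le1$, with admissible ends defines a *cylinder* $C(\tau,x)=jf_\tau(x)$. It is a $d$-chain in $J$ with boundary in $U$.

**Lemma 2.** *One has $H_i(J,U;\mathbb Z)=0$ for $i<d$, and $H_d(J,U;\mathbb Z)$ is generated by cylinders.*

*Proof.* Put $V=J\setminus\Sigma'$. Discs of dimension at most $d$ can be pushed off $\Sigma'$ by transversality, so $H_i(J,V)=0$ for $i\le d$. The exact sequence of the triple shows that $H_i(V,U)\to H_i(J,U)$ is onto in these degrees. By the Thom isomorphism, $H_i(V,U)$ vanishes for $i<d$. For $i=d$ it is generated by one small normal disc for each component $Z$ of $\Sigma\setminus\Sigma'$.

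It remains to represent such a disc by a cylinder. Lemma 1, with $q=d$, gives $p$ and $x_0$ with $\partial_x\Phi$ injective. The intersection with $\Sigma$ at $x_0$ is therefore isolated. Extend $p$ to a texture. Away from $x_0$, replace it by a nearby admissible texture, interpolating on an annulus where the wall is already avoided. The resulting $f$ meets the wall only at $x_0$.

Since $\Phi$ is a submersion, there is $p'\in P$ for which $(\tau,x)\mapsto\Phi(p+\tau p',x)$ has invertible derivative at $(0,x_0)$. Extend $p+\tau p'$ to a family of textures through $f$. On a short interval around $\tau=0$, its cylinder meets $\Sigma$ exactly once, transversally. By excision, its class is the normal disc up to sign. ∎

## IV. The topological charge for a general order parameter

Clearly (c) implies (b). We show that (b) implies (a), and then that (a) implies (c).

### A. From a local formula to a differential form

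In this argument we may add finitely many tangential derivatives to $J$ and $U$, keeping their names. This replaces them by bundles with contractible fibres and does not change their homology. We also write $\omega$ for its pullback to $J$.

**Lemma 3.** *For any local completion there is an $n$-form $\beta$ on $U$ with*

$$d\beta=-\omega,\qquad (jf)^*\beta=B\,dS. \tag{11}$$

*Proof.* Use coordinates $x^i$ on $S$ and $u^\mu$ on $E$, and denote derivatives by $u^\mu_I$, with $I$ a multi-index. The contact forms $\vartheta^\mu_I=du^\mu_I-\sum_iu^\mu_{Ii}\,dx^i$ vanish on every $jf$.

A monomial with $r$ factors $dx^i$ and $s$ contact factors has *type* $(r,s)$. Its *weight* is the sum of $|I|$ over the contact factors. The type and the filtration by weight do not depend on coordinates. The exterior derivative splits as $d=d_H+d_V$, where $d_H$ raises $r$ and $d_V$ raises $s$. The part $d_H$ acts on functions by total differentiation, and $d_H\vartheta^\mu_I=\sum_idx^i\wedge\vartheta^\mu_{Ii}$.

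We first establish two facts on $U$.

(i) If $s\ge1$ and $r<n$, a $d_H$-closed form of type $(r,s)$ is $d_H$-exact. For $r=0$ it is zero.

(ii) A form of type $(n,1)$ is $d_H$-exact up to a form of weight zero.

Represent the $j$-th contact factor $\vartheta^\mu_I$ by a basis vector labelled $\mu$ times the monomial $(y^{(j)})^I$ in $n$ auxiliary variables. Wedge products become expressions antisymmetric in the $s$ slots. On the part of highest weight, $d_H$ acts as the pointwise linear map

$$\delta=\sum_{i=1}^n\big(y_i^{(1)}+\dots+y_i^{(s)}\big)\,dx^i\wedge. \tag{12}$$

This is the Koszul differential of $n$ independent linear forms, so it is exact in degrees $r<n$. It commutes with antisymmetrization, which therefore preserves exactness. For $r=n$ and $s=1$, its image contains every element of positive weight.

At each weight these are statements about vector bundles of finite rank. Preimages under $\delta$ can thus be chosen smoothly on all of $U$ and represented by forms, using a partition of unity. Subtracting $d_H$ of such a form lowers the weight. Induction proves (i) and (ii), with a primitive of smaller weight than the original form.

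Now put $\lambda=B\,dS$ and $\eta=\omega+d\lambda$. Write $\eta=\eta_1+\dots+\eta_d$, with $\eta_s$ of type $(d-s,s)$. By (ii),

$$\eta_1=\sum_\mu\epsilon_\mu\,\vartheta^\mu\wedge dS+d_H\gamma_1.$$

For a family of admissible textures, with $v=\partial_\tau jf_\tau$, Cartan's formula and Stokes' theorem give

$$\frac{dQ}{d\tau}=\int_S(jf_\tau)^*\iota_v\eta=\int_S\sum_\mu\epsilon_\mu\,\partial_\tau u^\mu\,dS. \tag{13}$$

Indeed, the terms with $s\geq2$ retain a contact factor and vanish, while $d_H\gamma_1$ contributes an exact form.

The left side of (13) is zero, because $Q$ is continuous and integer. The variation of $u$ is arbitrary, and jets of admissible textures are dense in $U$. Hence $\epsilon_\mu=0$.

The closed form $\eta-d\gamma_1$ now has only components with $s\ge2$. Its component of lowest $s$ is $d_H$-closed, so by (i) it can be removed by subtracting some $d\gamma_s$. Repeating this, and using the last assertion of (i) for $s=d$, we obtain $\eta=d(\gamma_1+\dots+\gamma_n)$. Every term of every $\gamma_s$ has a contact factor. Therefore $\beta=\lambda-\sum_s\gamma_s$ satisfies (11). ∎

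### B. The criterion is necessary

For a smooth $d$-chain $C$ in $J$ with boundary in $U$, define

$$\xi(C)=\int_C\omega+\int_{\partial C}\beta. \tag{14}$$

This vanishes on boundaries and, by (11), on chains inside $U$. It therefore defines a homomorphism $H_d(J,U;\mathbb Z)\to\mathbb R$. For a cylinder, Stokes' theorem on $[0,1]\times A$ gives

$$\xi(C)=Q[f_1]-Q[f_0]. \tag{15}$$

This number is an integer and is unchanged by the action of $G$. By Lemma 2 and the universal coefficient theorem, $\xi$ is a $G$-invariant element of $H^d(J,U;\mathbb Z)$.

Consider the Serre spectral sequence of the pair $(EG\times_GJ,\;EG\times_GU)$ over $BG$. Its second page is $H^i(BG;H^j(J,U;\mathbb Z))$, which vanishes for $j<d$ by Lemma 2. Consequently

$$H^d_G(J,U;\mathbb Z)\cong H^d(J,U;\mathbb Z)^G. \tag{16}$$

Thus $\xi$ lifts to an equivariant class, which we map to $H^d_G(J;\mathbb Z)$.

Fix $x_0\in S$. Sending a point of $M$ to the jet at $x_0$ of the corresponding constant texture is an equivariant map $M\to J$. Pulling back along it gives $c\in H^d_G(M;\mathbb Z)$. By (14), the value of $c$ on any $d$-cycle of $M$ is the integral of $\omega$. This proves (a).

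For connected $G$, the action on $H^d(J,U)$ is automatically trivial, and invariance of $B$ was not needed. In that case, if (a) fails, even a noninvariant local formula cannot have an invariant wall.

### C. The criterion is sufficient

Suppose that $c\in H^d_G(M;\mathbb Z)$ maps to $[\omega]$. Let $X$ be the space of $k$-jets at the origin of maps $\mathbb R^d\to M$. The group $K=G\times SO(d)$ acts on it by $f\mapsto g\circ f\circ R^{-1}$. We first show that for

$$k=2(d+1+\dim K) \tag{17}$$

the action is free outside a set of codimension greater than $d$.

Choose a $G$-invariant metric on $M$. Its exponential map identifies $X$ equivariantly with the vector bundle

$$X=\bigoplus_{l=1}^k\operatorname{Sym}^l(\mathbb R^d)^*\otimes TM. \tag{18}$$

Suppose $h=(g,R)$ fixes a point of $M$ and acts trivially on the summands $l$ and $l+1$ over it. Apply $h$ to tensors $\ell^{\,l}\otimes v$. Since $R$ must preserve the line of every covector $\ell$, we get $R=\pm1$. Then $(\pm1)^ldg=(\pm1)^{l+1}dg=1$, which forces $R=1$ and $dg=1$. An isometry of a connected manifold that fixes a point and its tangent space is the identity. So $h=1$.

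It follows that every $h\neq1$ has a fixed set $X^h$ of codimension at least $k/2$. The points with nontrivial stabilizer form a closed set $X_{\rm s}$, which is a countable union of orbit-type submanifolds [19]. Each of these lies in some $K\cdot X^h$ with $h\ne1$. Its codimension is therefore at least $k/2-\dim K=d+1$.

On $X^\circ=X\setminus X_{\rm s}$ the action is free. Hence $Y=X^\circ/K$ is a manifold and $H_K^*(X^\circ)=H^*(Y)$. Let $\Pi:X^\circ\to Y$ be the projection. Pulling $c$ back along $X^\circ\to M$ gives $c_Y\in H^d(Y;\mathbb Z)$, and the real class of $\Pi^*c_Y$ is $[\omega]$.

Choose a smooth triangulation of $Y$, and let $T$ be its skeleton of codimension $d$. The complement $Y\setminus T$ deformation retracts onto the dual skeleton of dimension $d-1$, so $H^d(Y\setminus T;\mathbb Z)=0$. Thus $c_Y$ lifts to a class $\tilde c\in H^d(Y,Y\setminus T;\mathbb Z)$.

In relative de Rham cohomology [20], $\tilde c$ is represented by a closed $d$-form $\sigma$ on $Y$ and a form $\rho$ on $Y\setminus T$ with $d\rho=\sigma$. On every relative cycle $C$,

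$$\int_C\sigma-\int_{\partial C}\rho=\langle\tilde c,C\rangle\in\mathbb Z. \tag{19}$$

On $X^\circ$ we have $\omega-\Pi^*\sigma=d\gamma$ for some $\gamma$, which we make $K$-invariant by averaging. Define

$$\Sigma=X_{\rm s}\cup\Pi^{-1}(T),\qquad \beta=-\gamma-\Pi^*\rho. \tag{20}$$

The set $\Sigma$ is a $K$-invariant wall. Its subset $\Sigma'$ consists of $X_{\rm s}$ and the preimage of the next lower skeleton. Off $\Sigma$, the form $\beta$ is smooth and $K$-invariant, and $d\beta=-\omega$.

For a texture $f$, let $\hat f(x)\in X$ be its jet at $x$, translated to the origin. For any region with piecewise smooth boundary such that $\hat f(\partial A)$ misses $\Sigma$, put

$$Q[f;A]=\int_Af^*\omega+\int_{\partial A}\hat f^*\beta. \tag{21}$$

If $\hat f(A)\subset X^\circ$, Stokes' theorem cancels the terms containing $\gamma$. Then (21) equals (19) for the chain $C=\Pi\hat f(A)$ and is an integer. Such textures are dense, since $X_{\rm s}$ has codimension greater than $d$. By continuity, (21) is an integer for every admissible texture.

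A $(d-1)$-form on $\mathbb R^d$ restricts to $\partial A$ as $\vec b\cdot\hat n\,dS$. For $\hat f^*\beta$, the vector $\vec b$ depends only on derivatives of $f$ up to order $k+1$. On a smooth boundary, converting tangential and normal derivatives to Cartesian ones is an equivariant submersion $J\to X$, with $J$ of order $k+1$. The preimage of $\Sigma$ is a wall, so (21) is a local completion in the sense of Section III.

Invariance under $G$ and rigid motions follows from that of $\omega$ and $\beta$. Additivity holds because a shared boundary occurs twice with opposite orientations. Finally, a generic $\hat f$ meets $\Sigma$ at finitely many points $x_j$, which we call the cores. Since $d\beta=-\omega$ elsewhere, Stokes' theorem gives

$$Q[f;A]=\sum_{x_j\in A}\nu_j, \tag{22}$$

where $\nu_j\in\mathbb Z$ is the charge of any sufficiently small ball around $x_j$. This proves (c) and completes the proof of the theorem. ∎

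### D. The number of derivatives

Formula (7) also has the lowest possible order among formulas that use only the boundary values of the texture.

**Proposition.** *Let $M=\mathbb{CP}^{N-1}$, $G=PU(N)$ and $\omega=m\mathcal F/2\pi$, with $m\ne0$. If a local completion uses only tangential derivatives, of order at most $k$, then $k\ge N$.*

*Proof.* We may assume $k\geq1$. Apply Lemma 3 with $E=M$ and $n=1$, so that $\beta=\lambda-\gamma_1$. By (i), $\gamma_1$ is unique, hence invariant. Its weight is at most $k-1$. Thus $\beta$ is an invariant combination of $dt$ and the differentials of derivatives of order at most $k-1$.

Choose a jet in $U$, represented by a spinor $\psi(t)$ at $t=0$. Pull $\beta$ back to $SU(N)$ along the orbit of this jet, obtaining a left-invariant form $\beta_0$. The pullback of $\mathcal F$ is $da_0$, where $a_0=-i\psi(0)^\dagger g^{-1}dg\,\psi(0)$. So $\beta_0+ma_0/2\pi$ is closed and left-invariant. It vanishes on commutators, which span $\mathfrak{su}(N)$, and therefore

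$$\beta_0=-\frac m{2\pi}\,a_0. \tag{23}$$

If $k\le N-1$, the vectors $\psi(0),\dots,\psi^{(k-1)}(0)$ lie in a complex hyperplane. Let $\zeta\in\mathfrak{su}(N)$ act as $i$ on this hyperplane and as $-i(N-1)$ on the orthogonal line. Its flow fixes the $(k-1)$-jet of the ray $[\psi]$, so $\beta_0(\zeta)=0$. But $a_0(\zeta)=1$, which contradicts (23). ∎

## V. The charge $Q_S$, the index sum and the Euler-Poincaré characteristic $\chi$

Reference [4] also states that $Q_S$ is additive and equals $\sum_jf_z(\vec r_j)I_j$. The sum runs over the points where $\vec f=\pm\hat z$, and $I_j$ is the index of $(f_x,f_y)$ there. Neither statement holds in general, so part (c) adds something even for $M=S^2$.

Suppose these points are isolated and lie off the boundary. For $\psi=(\psi_+,\psi_-)$, equation (8) can be written in any gauge as

$$W=\psi_+\psi_-\,\frac{\dot\theta+i\sin\theta\,\dot\phi}{\sin\theta}. \tag{24}$$

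Since $f_x+if_y=2\psi_+^*\psi_-$, a vortex of $\psi_-$ has $f_z=1$ and winding number $I_j$. A vortex of $\psi_+$ has $f_z=-1$ and winding number $-I_j$. Taking the winding number of (24) gives

$$Q_S=\sum_jf_z(\vec r_j)\,I_j+\mathcal N, \tag{25}$$

where $2\pi\mathcal N$ is the total change of $\alpha$, including its jumps. This term appears in the derivation in [4], where it is argued to vanish.

It need not vanish. Take $\psi\propto(1,z^2-1)$. The only points with $\vec f=\pm\hat z$ are $z=\pm1$, and each has $f_zI=1$. Here $W$ is a positive multiple of $z\dot z$. A rectangle therefore has $Q_S=2$ if it encloses $z=0$, and $Q_S=1$ otherwise.

Cut the rectangle $[-2,2]\times[-1,1]$ along $x=\frac12$. The left piece has $Q_S=2$, although its index sum is 1. The right piece has $Q_S=1$, and the whole rectangle has $Q_S=2$. Both the index formula and additivity fail. The additive charge (9) takes the values $1$, $0$ and $1$ on these three regions.

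The Euler-Poincaré characteristic accounts for the difference. Put $\widetilde W'=\det(\psi,\partial_{\bar z}\psi)$. Then

$$W=\widetilde W\dot z+\widetilde W'\dot{\bar z},\qquad |\widetilde W|^2-|\widetilde W'|^2=\tfrac14\,\vec f\cdot(\partial_x\vec f\times\partial_y\vec f). \tag{26}$$

If the topological density is positive along a smooth boundary, the first term of $W$ dominates and determines its winding number. The winding number of $\dot z$ over $\partial A$ is $\chi(A)$, so

$$Q_S=\widetilde Q+\chi(A). \tag{27}$$

This relation is of Riemann-Hurwitz type. Formulas that allow folds to reach the boundary are given in [7,8].

## VI. Final Remarks

A single cohomological condition decides whether a bulk charge can be made an integer by a symmetric local boundary term. When it holds, the charge can be chosen additive and carried by point cores. When it fails, no number of derivatives and no choice of region helps.

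The restriction to generic boundary data is unavoidable. If the wall were empty, Lemma 3 would make $\omega$ exact on $J$, and hence on $M$. A nontrivial charge is conserved while the boundary data stay off the wall, and it changes by (15) when they cross it.

The construction of Section IV C depends on a triangulation, and we do not claim that the order (17) is optimal. Different walls can give different integers, as $Q_S$ and $\widetilde Q$ show. The impossibility statements concern local terms, so they do not conflict with the nonlocal invariants of [5] or with constructions that choose a preferred direction [6].

## Appendix: A gallery of order parameters

**Spheres.** Let $G$ be a closed subgroup of $SO(d+1)$, and let $\omega$ be $m$ times the volume form of $S^d$ normalized to one. The space $EG\times_GS^d$ is the sphere bundle of an oriented vector bundle over $BG$, with Euler class $e$. Its Gysin sequence [21] contains

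$$H^d_G(S^d;\mathbb Z)\xrightarrow{\ \int_{S^d}\ }\mathbb Z\xrightarrow{\ m\mapsto me\ }H^{d+1}(BG;\mathbb Z). \tag{28}$$

A local completion therefore exists exactly when $m\in\mathbb Z$ and $me=0$.

- If $G$ fixes a point, the sphere bundle has a section and $e=0$. Every integer $m$ is allowed.
- If $d$ is even and $G=SO(d+1)$, the rank is odd, so $2e=0$. The reduction of $e$ modulo 2 is the nonzero universal class $w_{d+1}$. Exactly the even $m$ are allowed.
- If $d+1=2r$ and $G$ contains the overall phase $U(1)$ of $\mathbb C^r$, then $e$ restricts to a generator of $H^{2r}(BU(1);\mathbb Z)\cong\mathbb Z$. Only $m=0$ is allowed.

**3D Skyrmions.** The last case includes the baryon number, with $M=S^3$ and the chiral group $SO(4)$. It also includes the Skyrmion number $\frac1{4\pi^2}\int a\wedge da$ of a two-component BEC, which is the Hopf charge of its spin texture. Allowing $B$ to depend on the total density replaces $S^3$ by $\mathbb C^2\setminus\{0\}$, which has the same equivariant cohomology. Hence no local surface term built from the density, the spin texture, the superfluid velocity and their derivatives completes any nonzero multiple of this charge.

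**$N$ components and Grassmannians.** The space of $p$-planes in $\mathbb C^N$, $0<p<N$, is $PU(N)/H$ with $H=(U(p)\times U(N-p))/U(1)$. Thus

$$H^2_G(M;\mathbb Z)=H^2(BH;\mathbb Z)=\operatorname{Hom}(H,U(1)). \tag{29}$$

The characters of $H$ are $(\det h_1)^{n_1}(\det h_2)^{n_2}$ with $pn_1+(N-p)n_2=0$. The associated line bundle has class $n_1-n_2$ times a generator of $H^2(M;\mathbb Z)$. The solutions are the integer multiples of $(N-p,-p)/\gcd(p,N)$. The allowed $m$ are therefore the multiples of $N/\gcd(p,N)$. For $p=1$, this shows that the factor $N$ in (7) and (9) is the smallest possible.

**Spin $F$.** Let $M=\mathbb{CP}^{2F}$, $F\ge\frac12$, with only spin rotations $G=SO(3)$ imposed. The group $SU(2)$ acts on the tautological line bundle $L$, and its element $-1$ acts as $(-1)^{2F}$. If $m$ is an integer and $2Fm$ is even, $L^{-m}$ is an $SO(3)$-equivariant bundle, whose equivariant Chern class provides the lift in (a).

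Conversely, a lift requires $m\in\mathbb Z$ and restricts to the sphere of spin coherent states. On that sphere $\omega$ has integral $2Fm$, which must be even by the result for $S^2$. So every integer $m$ is allowed for integer $F$, and exactly the even $m$ for half-integer $F$.
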